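\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\perim}{\operatorname{per}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title[Maximum-perimeter polygons for all powers of two]{Maximum-Perimeter Small Polygons for All Powers of Two: Saturation, Rigidity, and a Nearly Exponential Deficit}
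\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be the largest perimeter of a convex $n$-gon of diameter at most one. Reinhardt's bound
\[
  M_n\le U_n:=2n\sin\frac{\pi}{2n}
\]
is strict exactly when $n$ is a power of two, and Guo and Luo recently settled $n=16,32,64$ by computer. We treat every power of two $n\ge128$, without machine computation. Each maximizer has exactly $n$ diameters, as conjectured by Mulansky and Potschka, and is determined up to congruence by its sign code. The deficit $U_n-M_n$ equals an explicit minimum over sign codes, up to a relative error that is nearly exponentially small in $n$. It satisfies
\[
  \exp\Bigl(-\frac{n\log n}{2}\Bigr)\le U_n-M_n\le\exp\Bigl(-\frac{n}{1000(\log n+2)^2}\Bigr).
\]
Thus $U_n-M_n=\exp(-n^{1+o(1)})$, whereas the best earlier upper bound was $\exp(-\Theta(\log^2n))$. The same rate holds for the maximum width and for equilateral polygons. The upper bound comes from the reverse Minkowski theorem, applied to a lattice with cyclotomic symmetry.
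\end{abstract}

\maketitle

\section{Introduction}

Call a convex polygon \emph{small} when no two of its points are more than one unit apart, and let $M_n$ be the largest perimeter of a small polygon with at most $n$ vertices. Reinhardt \cite{reinhardt} showed that
\[
  M_n\le U_n:=2n\sin\frac{\pi}{2n},
\]
with equality precisely when $n$ has an odd prime factor. What remains of his problem is to describe the maximizers and the deficit $\Delta_n:=U_n-M_n$ for $n=2^s$.

The cases $n=4$ and $n=8$ are solved in \cite{tamvakis,ahm}. Guo and Luo \cite{guoluo} gave computer-assisted solutions for $n=16,32,64$, with a separate certificate for each value. For larger $n$, progress has come from constructions. Bingane obtained $\Delta_n=O(n^{-6})$ and then $O(n^{-8})$ \cite{bingane2022,bingane2023}. The best general bound, $\Delta_n=O(\pi^{2s}n^{-s-5})$, is due to Xue, Lian, Wang, and Zhang \cite{xue}; see also \cite{bingane2023}. Bingane \cite{bingane2023} and Mulansky and Potschka \cite{mp} found better individual polygons by first making a signed sum of roots of unity small and then adjusting the angles. The model in \cite{mp} rests on the conjecture that a maximizer has $n$ diameters, and that paper also leaves open whether the angle problem for a fixed sign code has a unique solution.

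This paper concerns all the remaining values $n=2^s\ge128$. No enumeration of codes is available in this generality, and three things have to be shown uniformly in $n$:
\begin{enumerate}[label=(\roman*)]
  \item a competitive sign code carries one best polygon, whose difference body is inscribed in the unit circle;
  \item the perimeter of that polygon can be read off from the code; and
  \item some code has an extremely small signed sum of roots of unity.
\end{enumerate}
The third point is the main obstacle. The pigeonhole principle yields exponentially small sums with coefficients in $\{-1,0,1\}$, but a sign code has no zero entries.

\paragraph{Contributions.}
We use the difference-body model of \cite{mp,guoluo}. From \cite{guoluo} we also take the deficit decomposition by normal cones, the linearization at the regular point, and the idea of playing concavity against a small multiplier. The following steps are new.
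\begin{enumerate}[label=(\alph*)]
  \item A two-sided bound for the linearized closure map holds for all competitive codes and all $n\ge128$.
  \item A single Lagrangian inequality gives both saturation and uniqueness inside a code.
  \item An explicit function of the code gives the deficit with a proved relative error.
  \item A Fourier argument, combined with the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{rsd}, produces codes with nearly exponentially small sums. A norm computation shows that the exponent is optimal up to logarithmic factors.
\end{enumerate}

\paragraph{Verification.}
Every constant below can be checked by hand, and the certificates of \cite{guoluo} are not used. The only deep external result is Theorem~\ref{thm:rm}. Unlike \cite{guoluo}, we do not name the winning code, and we do not exclude an exact tie between inequivalent codes.

\section{Main theorems and comparison of bounds}

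Throughout, $n=2^s\ge128$, logarithms are natural, and
\[
  \theta=\frac\pi n,\qquad \xi=e^{i\theta},\qquad
  \sigma=\sin\frac\theta2\in\Bigl[\frac{1.57}{n},\frac{1.571}{n}\Bigr].
\]
A \emph{code} is a vector $c=(c_0,\ldots,c_{n-1})\in\{\pm1\}^n$. Section~\ref{sec:codes} recalls how a polygon determines a dihedral orbit of codes. Put
\[
  S_c=\sum_{j=0}^{n-1}c_j\xi^j,\qquad b_c=(\xi-1)S_c,\qquad
  \beta_n=\min_c\abs{S_c}.
\]
The minimal polynomial of $\xi$ is $X^n+1$, so $\beta_n>0$. Call $c$ \emph{admissible} if $\abs{S_c}\le10^{-3}$.

\begin{theorem}[Structure]\label{thm:structure}
Let $P$ attain $M_n$. Then $P-P$ has exactly $2n$ vertices, and all of them lie on the unit circle. In particular, $P$ has $n$ vertices and exactly $n$ diameters. Its code satisfies $\abs{S_c}\le3.5\beta_n$. Two maximizers whose codes lie in the same dihedral orbit are congruent, so there are finitely many maximizing congruence classes.
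\end{theorem}

For $0\le k\le n-1$ define
\[
  w_k=\sum_{j=k+1}^{n-1}(c_{j-1}-c_j)\xi^j,\qquad
  v_k=w_k-\frac1n\sum_{l=0}^{n-1}w_l,
\]
and put $A_c=\sum_k\abs{v_k}^2$ and $B_c=\sum_kv_k^2$. We shall see that admissible codes exist and satisfy $A_c>\abs{B_c}$. For these codes set
\begin{equation}\label{eq:Q}
  Q(c)=\frac\sigma2\cdot
  \frac{A_c\abs{b_c}^2+\Re\bigl(B_c\overline{b_c}^{\,2}\bigr)}{A_c^2-\abs{B_c}^2},
  \qquad Q_n=\min_{c\text{ admissible}}Q(c).
\end{equation}

\begin{theorem}[Value]\label{thm:value}
The deficit satisfies
\[
  \abs{\Delta_n-Q_n}\le63\beta_nQ_n,
  \qquad
  \frac{3\beta_n^2}{n^4}\le\Delta_n\le\frac{36\beta_n^2}{n^4}.
\]
The code of every maximizer is admissible and has $Q(c)\le(1+127\beta_n)Q_n$. If the codes passing this test form one orbit, the maximizer is unique up to congruence.
\end{theorem}

\begin{theorem}[Rate]\label{thm:rate}
With $E_n=n/\bigl(1000(\log n+2)^2\bigr)$, we have
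\[
  \beta_n\le ne^{-E_n/2}
  \qquad\text{and}\qquad
  n^{-n/2}\le\Delta_n\le e^{-E_n}.
\]
\end{theorem}

\begin{corollary}[Equilateral polygons and width]\label{cor:eq}
There is an equilateral small $n$-gon with perimeter at least $U_n-51e^{-E_n/2}$ and width at least $\cos(\pi/2n)-32e^{-E_n/2}$. Every small $n$-gon has width at most $\cos(\pi/2n)-\frac14n^{-n/2}$.
\end{corollary}

Table~\ref{tab:summary} compares these rates with the earlier ones. The constant $1000$ is not optimized, and $e^{-E_n}$ overtakes the bound of \cite{xue} only for very large $n$. Theorems~\ref{thm:structure} and~\ref{thm:value} are informative from $n=128$ on, since $63\beta_n<10^{-3}$ by \eqref{eq:tm} below.

\begin{table}[ht]
\centering
\caption{Distance from the optimum to the classical bound, $n=2^s$.}
\label{tab:summary}
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Earlier upper bound & Order proved here\\
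\midrule
Perimeter & $\exp(-\Theta(\log^2n))$ \cite{xue} & $\exp(-n^{1+o(1)})$\\
Width & $\exp(-\Theta(\log^2n))$ \cite{xue} & $\exp(-n^{1+o(1)})$\\
Equilateral perimeter & $O(n^{-4})$ \cite{mossinghoff,binganeaudet} & $\exp(-n^{1+o(1)})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Difference bodies and their sign codes}\label{sec:codes}

Identify the plane with $\C$ and write $\ip zw=\Re(z\bar w)$. The norm $\norm\cdot$ is Euclidean. Since $\sum_{j<n}\xi^{2j}=0$,
\begin{equation}\label{eq:frame}
  \sum_{j=0}^{n-1}\ip y{\xi^j}^2=\frac n2\abs y^2\qquad(y\in\C).
\end{equation}

Let $P$ be a convex polygon with at most $n$ vertices and nonempty interior, and let $Z=P-P$. Then $\perim(Z)=2\perim(P)$, and $P$ is small exactly when $Z$ lies in the closed unit disk. The edges of $Z$ arise by merging those of $P$ and $-P$, so there are at most $2n$ of them. When there are $2n$, list half of the vertices counterclockwise as $z_0,\ldots,z_{n-1}$, and put $z_n=-z_0$ and $e_j=z_{j+1}-z_j$. Exactly one of $\pm e_j$ is a counterclockwise edge vector of $P$. Writing it as $c_je_j$ defines the code of $P$. The boundary of $P$ closes up, so
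\begin{equation}\label{eq:closure}
  \sum_{j=0}^{n-1}c_je_j=\sum_{j=0}^{n-1}a_jz_j=0,
\end{equation}
where $a_0=-c_0-c_{n-1}$ and $a_j=c_{j-1}-c_j$ for $j\ge1$. The first equality is an identity in the $z_j$. At $z_j=\xi^j$ it gives $b_c=\sum_ja_j\xi^j$. Note that $a_j\in\{0,\pm2\}$.

\begin{lemma}[Reconstruction {\cite[Lemma 3.1]{guoluo}}]\label{lem:recon}
Let $Z=-Z$ be a convex $2n$-gon, labeled as above, and let $c$ satisfy \eqref{eq:closure}. Up to translation, exactly one convex $n$-gon has difference body $Z$ and code $c$.
\end{lemma}

\begin{proof}
The vectors $c_je_j$ are pairwise nonparallel and sum to zero. Taken in order of argument, they bound a convex $n$-gon, which they determine up to translation. Its difference body has the edges $\pm e_j$ and is centered at $0$, so it is $Z$.
\end{proof}

Starting the labels at $z_1$ changes the code to $(c_1,\ldots,c_{n-1},-c_0)$. Reflecting $P$ changes it to $(-c_{n-1},\ldots,-c_0)$. These two operations generate the dihedral action on codes.

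To describe configurations near the regular one, let
\[
  H=\Bigl\{x\in\R^n:\sum_jx_j=0\Bigr\},\qquad s_j(x)=\sum_{k<j}x_k .
\]
For $x\in H$ we have
\begin{equation}\label{eq:partial}
  \abs{s_j(x)}\le\tfrac12\norm x_1\le\tfrac12\sqrt n\norm x .
\end{equation}
Call $(z_0,\ldots,z_{n-1})$ \emph{near-regular} if
\begin{equation}\label{eq:nearreg}
  z_j=r_j\xi^je^{is_j(x)},\qquad x\in H,\qquad
  \abs{x_j}\le\frac\theta2,\qquad 1-n^{-3}\le r_j\le1 .
\end{equation}
The angle from $z_j$ to $z_{j+1}$ is then $\theta+x_j$.

\section{Localization of a competitive polygon}

Write $f(t)=2\sin(t/2)$, so that $U_n=nf(\theta)$. For $t\in[0,\pi]$ and $u\in[0,1]$, concavity gives $\sin\frac{(1-u)\theta+ut}2\ge(1-u)\sigma$. Taylor's formula therefore yields
\begin{equation}\label{eq:concave}
\begin{split}
  f(\theta)+f'(\theta)(t-\theta)-f(t)
  &=(t-\theta)^2\int_0^1\frac{1-u}2\sin\frac{(1-u)\theta+ut}2\,du\\
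  &\ge\frac\sigma6(t-\theta)^2 .
\end{split}
\end{equation}

\begin{lemma}[Localization]\label{lem:local}
Let $P$ be a small polygon with at most $n$ vertices, and suppose that $\varepsilon:=U_n-\perim(P)\le10^{-8}n^{-4}$. Then $P-P$ has $2n$ vertices. For any choice of $z_0$, the code is admissible, and the half-vertices are near-regular once $z_0$ is rotated onto the positive real axis.
\end{lemma}

\begin{proof}
Since $\perim(P)>2$, the polygon has nonempty interior. Let $Z=P-P$ have $2m\le2n$ vertices $z_j=r_je^{i\phi_j}$. Let the normal cone at $z_j$ have width $\omega_j$ and middle direction $\phi_j+\delta_j$. The origin is interior to $Z$, so we may take $\abs{\delta_j}<\pi/2$. Cauchy's formula gives
\[
  \perim(P)=\sum_{j<m}f(\omega_j)r_j\cos\delta_j,\qquad\sum_{j<m}\omega_j=\pi .
\]
Pad the list $\omega_0,\ldots,\omega_{m-1}$ with zeros to length $n$. Summing \eqref{eq:concave} over this list, we obtain
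\begin{equation}\label{eq:deficit}
  \varepsilon\ge\frac\sigma6\sum_{j<n}(\omega_j-\theta)^2
  +\sum_{j<m}f(\omega_j)(1-r_j\cos\delta_j).
\end{equation}
All terms are nonnegative, so $\sum_{j<n}(\omega_j-\theta)^2\le4n\varepsilon$. Hence every $\omega_j\ge0.99\theta$. This forces $m=n$ and $f(\omega_j)\ge3/n$.

The number $1-r_j\cos\delta_j$ is at least $1-r_j$, and also at least $1-\cos\delta_j\ge\delta_j^2/3$. Thus \eqref{eq:deficit} gives
\[
  \sum_{j<n}(1-r_j)\le\frac{n\varepsilon}3,\qquad\sum_{j<n}\delta_j^2\le n\varepsilon .
\]
Take $\phi_0=0$ and put $x_j=\phi_{j+1}-\phi_j-\theta$, so that $x\in H$. The middle directions of adjacent cones differ by $(\omega_j+\omega_{j+1})/2$. With indices modulo $n$, this means
\[
  x_j=\tfrac12(\omega_j-\theta)+\tfrac12(\omega_{j+1}-\theta)+\delta_j-\delta_{j+1}.
\]
Therefore $\norm x\le4\sqrt{n\varepsilon}\le4\cdot10^{-4}n^{-3/2}$, and \eqref{eq:nearreg} holds.

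It remains to bound $S_c$. Replacing every $r_j$ by $1$ changes the sum in \eqref{eq:closure} by at most $2\sum(1-r_j)\le n\varepsilon$. The $j$th edge becomes $\xi^je^{is_j}(\xi e^{ix_j}-1)$, which is within $\abs{x_j}+\theta\abs{s_j}$ of $\xi^j(\xi-1)$. By \eqref{eq:partial},
\[
  2\sigma\abs{S_c}=\abs{b_c}\le n\varepsilon+\Bigl(1+\frac\pi2\Bigr)\norm x_1\le\frac{1.1\cdot10^{-3}}n .
\]
Hence $\abs{S_c}<10^{-3}$.
\end{proof}

\section{The angle problem for an admissible code}

Fix an admissible code $c$ and put $\gamma=\abs{S_c}\in(0,10^{-3}]$. When all $r_j=1$, the perimeter and the closure sum are the following functions on $H$:
\[
  F(x)=\sum_{j=0}^{n-1}f(\theta+x_j),\qquad
  G(x)=\sum_{j=0}^{n-1}a_j\xi^je^{is_j(x)} .
\]
We have $F(0)=U_n$ and $G(0)=b_c$. The derivative $L=DG(0)\colon H\to\C$ is
\[
  Lx=i\sum_kx_kw_k=i\sum_kx_kv_k .
\]
By \eqref{eq:partial}, $\abs{D^2G(x)[u,u']}\le\frac12n^2\norm u\norm{u'}$ for all $x,u,u'\in H$. Writing $G(x)=b_c+Lx+R(x)$, we conclude that
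\begin{equation}\label{eq:second}
  \norm{D^2G}\le\frac{n^2}2,\qquad
  \norm{DG(x)-L}\le\frac{n^2}2\norm x,\qquad
  \abs{R(x)}\le\frac{n^2}4\norm x^2 .
\end{equation}

\begin{lemma}[Two-sided linear bound]\label{lem:sing}
Both singular values of $L$ lie in $[\sqrt n/3,\,1.1\sqrt n]$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto $H$. For $\abs y=1$ we must estimate the norm of $L^*(iy)=\Pi(\ip y{w_k})_k$.

Put $p_k=\sum_{j<k}c_j(\xi^{j+1}-\xi^j)$, so that $p_0=0$ and $p_n=b_c$. The sequences $w_k$ and $c_k\xi^k-p_k$ have the same increments $(c_{k+1}-c_k)\xi^{k+1}$, and so differ by a constant. Hence $L^*(iy)=\Pi u-\Pi q-\Pi q'$, where
\[
  u_k=\ip y{c_k\xi^k},\qquad q_k=\ip y{p_k-\tfrac knb_c},\qquad q'_k=\tfrac kn\ip y{b_c}.
\]
By \eqref{eq:frame}, $\norm u=\sqrt{n/2}$. Also $\norm{u-\Pi u}\le\gamma/\sqrt n$ and $\norm{q'}\le\sqrt n\abs{b_c}\le\pi\gamma/\sqrt n$.

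Since $q_0=q_n$, we may regard $q$ as a function on the $n$-cycle. Its vector of increments is the projection to $H$ of $(\ip y{c_k(\xi-1)\xi^k})_k$, and so has norm at most $2\sigma\sqrt{n/2}$ by \eqref{eq:frame}. The least nonzero eigenvalue of the Laplacian of the $n$-cycle is $4\sin^2\theta$. Consequently
\[
  \norm{\Pi q}\le\frac{2\sigma\sqrt{n/2}}{2\sin\theta}
  =\frac{\sqrt{n/2}}{2\cos(\theta/2)}\le0.354\sqrt n .
\]
Altogether, $\norm{L^*(iy)}$ is within $0.355\sqrt n$ of $\sqrt{n/2}$.
\end{proof}

Let $L^+=L^*(LL^*)^{-1}$ and $\lambda=\norm{L^+b_c}$. Thus $\lambda$ is the least norm of an $x\in H$ with $\sum_kx_kv_k=ib_c$. The Gram operator of this system is
\[
  Ky=\sum_k\ip y{v_k}v_k=\tfrac12(A_cy+B_c\bar y).
\]
Its eigenvalues $(A_c\pm\abs{B_c})/2$ are positive by Lemma~\ref{lem:sing}, and its inverse is $K^{-1}z=2(A_cz-B_c\bar z)/(A_c^2-\abs{B_c}^2)$. Since $\lambda^2=\ip{ib_c}{K^{-1}(ib_c)}$, definition \eqref{eq:Q} says that
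\[
  Q(c)=\frac\sigma4\lambda^2 .
\]
Lemma~\ref{lem:sing} and $\abs{b_c}=2\sigma\gamma$ now give
\begin{equation}\label{eq:lambda}
  0<\lambda\le10\gamma n^{-3/2},\qquad
  3.19\,\gamma^2n^{-4}\le Q(c)\le35\,\gamma^2n^{-4}.
\end{equation}

\begin{proposition}[A stationary point and its value]\label{prop:stat}
There are $x^*\in H$ and $y\in\C$ such that $G(x^*)=0$, the point $x^*$ is critical for $F+\ip yG$ on $H$, and
\[
  \norm{x^*}\le0.011\,n^{-3/2},\qquad\abs y\le\frac1{20n^3},\qquad
  \abs{U_n-F(x^*)-Q(c)}\le18\gamma\,Q(c).
\]
\end{proposition}

\begin{proof}
If $\norm x\le1.01\lambda$, then \eqref{eq:second}, \eqref{eq:lambda}, and $\norm{L^+}\le3/\sqrt n$ give
\begin{equation}\label{eq:rem}
  \norm{L^+R(x)}\le\tfrac34n^{3/2}(1.01\lambda)^2\le8\gamma\lambda .
\end{equation}
So the map $x\mapsto-L^+(b_c+R(x))$ sends the closed ball of radius $(1+8\gamma)\lambda$ in $H$ into itself. By Brouwer's theorem it has a fixed point $x'$. Applying $L$ shows that $G(x')=0$.

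We have $f''(\theta)=-\sigma/2$ and $\abs{f'''}\le1/4$. For $x\in H$ with $\norm x\le2\lambda$, it follows that
\begin{equation}\label{eq:quad}
  \abs{U_n-F(x)-\frac\sigma4\norm x^2}\le\frac{\norm x^3}{24}\le\gamma\,\frac\sigma4\norm x^2 .
\end{equation}
Let $x^*$ maximize $F$ on the compact set $\{x\in H:G(x)=0,\ \norm x\le2\lambda\}$. Comparing $x^*$ with $x'$ in \eqref{eq:quad} gives
\[
  (1-\gamma)\norm{x^*}^2\le(1+\gamma)(1+8\gamma)^2\lambda^2 .
\]
Hence $\norm{x^*}\le1.01\lambda\le0.011n^{-3/2}$. In the other direction, $L^+b_c=-L^+Lx^*-L^+R(x^*)$, and $L^+L$ is an orthogonal projection. So \eqref{eq:rem} gives $\norm{x^*}\ge(1-8\gamma)\lambda$. Using \eqref{eq:quad} at $x^*$ for the lower bound and at $x'$ for the upper bound, we get
\[
  (1-\gamma)(1-8\gamma)^2\le\frac{U_n-F(x^*)}{Q(c)}\le(1+\gamma)(1+8\gamma)^2 .
\]
Both ends are within $18\gamma$ of $1$.

By \eqref{eq:second} and Lemma~\ref{lem:sing}, both singular values of $DG(x^*)$ are at least $0.32\sqrt n$. The constraint $\norm x\le2\lambda$ is inactive at $x^*$. Hence there is a Lagrange multiplier $y$ with $\nabla F(x^*)+DG(x^*)^*y=0$ in $H$. Here $\nabla F(x^*)=\Pi\bigl(f'(\theta+x_j^*)-f'(\theta)\bigr)_j$, and $\abs{f''}\le3\theta/8$ on $[\theta/2,3\theta/2]$. Therefore
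\[
  \abs y\le\frac{(3\theta/8)\cdot0.011\,n^{-3/2}}{0.32\sqrt n}\le\frac1{20n^3}.\qedhere
\]
\end{proof}

The points $z_j^*=\xi^je^{is_j(x^*)}$ and their negatives are the vertices of a convex $2n$-gon inscribed in the unit circle, and they satisfy \eqref{eq:closure}. Lemma~\ref{lem:recon} turns them into a small $n$-gon $P_c$ of perimeter $F(x^*)$. By Proposition~\ref{prop:stat} and \eqref{eq:lambda}, its deficit $D(c)=U_n-\perim(P_c)$ satisfies
\begin{equation}\label{eq:D}
  \abs{D(c)-Q(c)}\le18\abs{S_c}Q(c),\qquad
  D(c),\,Q(c)\in\Bigl[\frac{3\abs{S_c}^2}{n^4},\frac{36\abs{S_c}^2}{n^4}\Bigr].
\end{equation}

\section{Saturation and uniqueness inside a code}

The multiplier $y$ was found with all radii equal to one. It is small enough to control the radial variables as well.

\begin{proposition}[Lagrangian inequality]\label{prop:lag}
Let $c$ be admissible, and let $(z_j)$ be a near-regular configuration satisfying \eqref{eq:closure}. Then
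\[
  \sum_{j=0}^{n-1}\abs{z_{j+1}-z_j}\le\perim(P_c),
\]
with equality only if $z_j=z_j^*$ for all $j$.
\end{proposition}

\begin{proof}
On the whole region \eqref{eq:nearreg}, with no closure condition imposed, define
\[
  \mathcal L(r,x)=\sum_{j=0}^{n-1}\abs{z_{j+1}-z_j}+\Bigl\langle y,\sum_{j=0}^{n-1}a_jz_j\Bigr\rangle .
\]
For $\rho,\rho'\in[1-n^{-3},1]$ and $\alpha\in[\theta/2,3\theta/2]$,
\[
  \frac{\partial}{\partial\rho}\abs{\rho-\rho'e^{i\alpha}}
  =\frac{\rho-\rho'\cos\alpha}{\abs{\rho-\rho'e^{i\alpha}}}
  \ge\frac{\theta^2/12-n^{-3}}{3\theta/2+n^{-3}}\ge\frac{0.16}n .
\]
Each $r_j$ enters two edge lengths, so $\partial\mathcal L/\partial r_j\ge0.32/n-2\abs y>0$. Hence $\mathcal L(r,x)\le\mathcal L(\mathbf 1,x)$, with equality only if every $r_j=1$.

Next, $\mathcal L(\mathbf 1,x)=F(x)+\ip y{G(x)}$. On the convex set $\{x\in H:\max_j\abs{x_j}\le\theta/2\}$, its second derivative in any unit direction is at most
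\[
  -\frac12\sin\frac\theta4+\frac{n^2}2\abs y\le-\frac1{4n}+\frac1{40n}<0 ,
\]
by \eqref{eq:second}. The critical point $x^*$ lies in this set and is therefore the unique maximum point. We have shown that $\mathcal L(r,x)\le\mathcal L(\mathbf 1,x^*)=F(x^*)$, with equality only at $(\mathbf 1,x^*)$. Under \eqref{eq:closure}, the second term of $\mathcal L$ vanishes.
\end{proof}

To apply Lemma~\ref{lem:local} we need one good code. The Thue--Morse code consists of the coefficients of $\prod_{k=0}^{s-1}(1-X^{2^k})$; the resulting product of sines also underlies the construction of \cite{xue}. Since $s\ge7$, it gives
\begin{equation}\label{eq:tm}
  \beta_n\le\prod_{k=0}^{s-1}\bigl|1-\xi^{2^k}\bigr|\le\prod_{l=1}^{s}\frac\pi{2^l}\le\frac{\pi^7}{2^{28}}<1.2\cdot10^{-5}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:structure} and~\ref{thm:value}]
A maximizer $P$ exists by compactness. A code attaining $\beta_n$ is admissible by \eqref{eq:tm}, so \eqref{eq:D} gives
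\begin{equation}\label{eq:apriori}
  \max(\Delta_n,Q_n)\le36\beta_n^2n^{-4}<10^{-8}n^{-4}.
\end{equation}
By Lemma~\ref{lem:local}, $P-P$ has $2n$ vertices. In any labeling, the code $c$ is admissible and the half-vertices are near-regular after a rotation. Since $\perim(P)\ge\perim(P_c)$, equality holds in Proposition~\ref{prop:lag}. Thus $z_j=z_j^*$ for all $j$, and $P$ is congruent to $P_c$ by Lemma~\ref{lem:recon}.

It follows that $P-P$ meets the unit circle exactly in its $2n$ vertices. Each vertex of $P-P$ is a difference of two points of $P$ in exactly one way, so $P$ has $n$ diameters. If a second maximizer has a code in the orbit of $c$, then relabeling and reflection give it the code $c$. It is then congruent to $P_c$ too.

We have $\Delta_n=D(c)\ge3\abs{S_c}^2n^{-4}\ge3\beta_n^2n^{-4}$. With \eqref{eq:apriori}, this gives $\abs{S_c}\le\sqrt{12}\,\beta_n\le3.5\beta_n$. In the same way, a code $c'$ attaining $Q_n$ has $\abs{S_{c'}}\le3.5\beta_n$. The first part of \eqref{eq:D} now yields
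\[
  (1-63\beta_n)Q_n\le(1-63\beta_n)Q(c)\le\Delta_n\le D(c')\le(1+63\beta_n)Q_n .
\]
Finally, $(1+63\beta_n)/(1-63\beta_n)\le1+127\beta_n$ by \eqref{eq:tm}.
\end{proof}

\section{The smallest signed sum of roots of unity}

By Theorem~\ref{thm:value}, the size of $\Delta_n$ is governed by $\beta_n$. We bound $\beta_n$ from both sides.

\subsection{Lower bound: the field norm}

\begin{lemma}\label{lem:norm}
We have $\beta_n^2\ge e^{-1}2^{n-1}n^{1-n/2}$.
\end{lemma}

\begin{proof}
The number $(\xi-1)S_c=\sum_ja_j\xi^j$ is a nonzero element of $2\Z[\xi]$, and $\xi-1$ has norm $2$. Hence the norm of $S_c$ is at least $2^{n-1}$. The conjugates of $S_c$ are the values of $\sum_jc_jX^j$ at the $n$ roots of $X^n+1$. By orthogonality, their squared moduli sum to $n^2$. Two of them have modulus $\abs{S_c}$. The inequality of arithmetic and geometric means, applied to the others, gives
\[
  2^{n-1}\le\abs{S_c}^2\Bigl(\frac{n^2}{n-2}\Bigr)^{(n-2)/2}\le e\abs{S_c}^2n^{n/2-1}.\qedhere
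\]
\end{proof}

\subsection{Lattices with an irreducible symmetry}

The determinant of a sublattice, of any rank, means its covolume in its own linear span. We use the reverse Minkowski theorem in the following form.

\begin{theorem}[Regev and Stephens-Davidowitz {\cite[Theorem 1.2]{rsd}}]\label{thm:rm}
Let $\Lambda\subset\R^d$ be a lattice all of whose sublattices have determinant at least $1$. If $t\ge10(\log d+2)$, then
\begin{equation}\label{eq:rm}
  \sum_{v\in\Lambda}e^{-\pi t^2\norm v^2}\le\frac32 .
\end{equation}
\end{theorem}

Symmetry will supply the hypothesis. The next lemma is a known consequence of the canonical filtration of Stuhler and Grayson \cite{stuhler,grayson}; compare \cite[Lemma 2.1]{cyclo}. We include the proof.

\begin{lemma}\label{lem:stable}
Let $\Lambda\subset\R^d$ be a lattice of rank $d$ and determinant $1$. Suppose that an orthogonal map $J$ preserves $\Lambda$ and has characteristic polynomial irreducible over $\mathbb Q$. Then every sublattice of $\Lambda$ has determinant at least $1$.
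\end{lemma}

\begin{proof}
Let $\mu$ be the minimum of $(\log\det\Gamma)/\rank\Gamma$ over nonzero sublattices $\Gamma$. It is attained, because determinants of rank-$k$ sublattices are lengths of nonzero vectors of the lattice $\bigwedge^k\Lambda$. The function
\[
  \kappa(\Gamma)=\log\det\Gamma-\mu\rank\Gamma,\qquad\kappa(\{0\})=0,
\]
is nonnegative and vanishes at the minimizers.

Let $\Gamma$ and $\Gamma'$ be minimizers. Both are primitive, so a basis of $\Gamma\cap\Gamma'$ extends to a basis of each, and the union of the two bases is a basis of $\Gamma+\Gamma'$. Projecting orthogonally to $\Gamma\cap\Gamma'$ and using Fischer's determinant inequality, we get
\[
  \det(\Gamma+\Gamma')\det(\Gamma\cap\Gamma')\le\det\Gamma\,\det\Gamma' .
\]
Thus $\kappa(\Gamma+\Gamma')+\kappa(\Gamma\cap\Gamma')\le0$, and $\Gamma+\Gamma'$ is a minimizer.

In particular, $\Gamma+J\Gamma+\cdots+J^{d-1}\Gamma$ is a minimizer. Its rational span is $J$-invariant, so by irreducibility it has rank $d$. Its determinant is then at least $1$, and hence $\mu\ge0$.
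\end{proof}

\subsection{Upper bound: a random code}

We split the sum $S_c$ into $h$ rotated copies of a sum of length $d=n/h$. On the Fourier side the rotations can be averaged away, leaving the Gaussian mass of a lattice in $\R^d$. The averaging step is analogous to the character-sum argument of Alon, Linial, and Meshulam for additive bases \cite{alm}.

\begin{proposition}[Small signed sums]\label{prop:small}
Let $n=dh$ with integers $d\ge4$ and $h\ge5t^2$, where $t\ge10(\log d+2)$. Then $\beta_n^2\le2nd\,e^{-d}$.
\end{proposition}

\begin{proof}
Let $c$ be a uniformly random code and put $N=e^d-1$. For $w\in\C$ define
\[
  \Phi(w)=\mathbb E\,e^{i\pi\ip w{S_c}}=\prod_{j=0}^{n-1}\cos\bigl(\pi\ip w{\xi^j}\bigr),
  \qquad g(w)=\exp\Bigl(-\frac{\pi^2n\abs w^2}{4N}\Bigr).
\]
The Fourier transform of the planar Gaussian gives
\begin{equation}\label{eq:fourier}
  \int_\C\Phi g=\frac{4N}{\pi n}\,\mathbb E\,e^{-N\abs{S_c}^2/n}
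  \le\frac{4N}{\pi n}\,e^{-N\beta_n^2/n}.
\end{equation}
We bound the left side from below by showing that a disk on which $\Phi>0$ carries more than half of $\int\abs\Phi g$.

\emph{Step 1: the central disk.} For $\abs u\le\pi/4$ we have $\cos u\ge e^{-0.6u^2}$. By \eqref{eq:frame}, $\Phi(w)\ge e^{-0.3\pi^2n\abs w^2}$ for $\abs w\le1/4$. Also $1/(4N)\le0.01$, because $d\ge4$. Hence
\begin{equation}\label{eq:major}
  \int_{\abs w\le1/4}\Phi g\ge\frac{1-e^{-0.31\pi^2n/16}}{0.31\,\pi n}\ge\frac{3.2}{\pi n}.
\end{equation}

\emph{Step 2: averaging over rotations.} Put $\zeta=\xi^h=e^{i\pi/d}$ and $\Psi(w)=\prod_{k=0}^{d-1}\cos(\pi\ip w{\zeta^k})$. Grouping the indices $j$ by their residue modulo $h$, we get
\[
  \abs{\Phi(w)}=\prod_{l=0}^{h-1}\abs{\Psi(\xi^{-l}w)}\le\frac1h\sum_{l=0}^{h-1}\abs{\Psi(\xi^{-l}w)}^h .
\]
Since $g$ is rotation invariant, $\int\abs\Phi g\le\int\abs\Psi^hg$.

\emph{Step 3: passage to a lattice sum.} Define $T\colon\C\to\R^d$ by $(Tw)_k=\ip w{\zeta^k}$, and let $V$ be its image. As in \eqref{eq:frame}, $\norm{Tw}^2=\frac d2\abs w^2$. So $V$ is a plane, and $T$ multiplies areas by $d/2$. With $\tau=\pi h/2$ we have $g(w)=e^{-\pi\tau\norm{Tw}^2/N}$. The inequality $\abs{\cos\pi u}\le e^{-\pi^2\dist(u,\Z)^2/2}$ gives
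\[
  \abs{\Psi(w)}^h\le e^{-\pi\tau\dist(Tw,\Z^d)^2}\le\sum_{m\in\Z^d}e^{-\pi\tau\norm{Tw-m}^2}.
\]
Write $m=m'+m''$ with $m'\in V$ and $m''\in V^\perp$. Completing the square and using $N+1=e^d$, we find
\[
  \int_Ve^{-\pi\tau(\norm{v-m}^2+\norm v^2/N)}\,dv
  =\frac{e^{-\pi\tau(e^{-d}\norm{m'}^2+\norm{m''}^2)}}{\tau(1+1/N)} .
\]
Let $W$ be the linear map that multiplies $V$ by $e^{1-d/2}$ and $V^\perp$ by $e$. Then $\det W=1$, and the last exponent is $-\pi\tau e^{-2}\norm{Wm}^2$. Moreover $\tau e^{-2}\ge t^2$, since $5\pi/2>e^2$. As $2/(d\tau)=4/(\pi n)$, we arrive at
\begin{equation}\label{eq:theta}
  \int_\C\abs\Phi g\le\frac4{\pi n}\sum_{v\in W\Z^d}e^{-\pi t^2\norm v^2}.
\end{equation}

\emph{Step 4: the symmetry.} The map
\[
  J(m_0,\ldots,m_{d-1})=(-m_{d-1},m_0,\ldots,m_{d-2})
\]
is orthogonal and preserves $\Z^d$. It satisfies $JTw=T(\zeta w)$, so it preserves $V$ and $V^\perp$ and commutes with $W$. Hence it preserves $W\Z^d$. Its characteristic polynomial $X^d+1$ is irreducible, because $d$ is a power of two. By Lemma~\ref{lem:stable} and Theorem~\ref{thm:rm}, the sum in \eqref{eq:theta} is at most $3/2$. Thus $\int\abs\Phi g\le6/(\pi n)$.

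\emph{Step 5: conclusion.} Since $\Phi>0$ on the central disk, \eqref{eq:major} gives
\[
  \int_\C\Phi g\ge2\int_{\abs w\le1/4}\Phi g-\int_\C\abs\Phi g\ge\frac{0.4}{\pi n}.
\]
By \eqref{eq:fourier}, $e^{N\beta_n^2/n}\le10N$. For $d\ge4$ this implies
\[
  \beta_n^2\le\frac{n(d+\log10)}{e^d-1}\le2nd\,e^{-d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
If $E_n<2$, the bound on $\beta_n$ follows from \eqref{eq:tm}. Otherwise let $t=10(\log n+2)$, and let $h$ be the least power of two with $h\ge5t^2$. Then $h<1000(\log n+2)^2$, so $d=n/h$ is a power of two with $d>E_n\ge2$. In particular $4\le d\le n/2$, and Proposition~\ref{prop:small} gives $\beta_n^2\le n^2e^{-E_n}$. In both cases, Theorem~\ref{thm:value} and Lemma~\ref{lem:norm} yield
\[
  n^{-n/2}\le\frac{2^{n-1}}{n^3}\,n^{-n/2}\le\frac{3\beta_n^2}{n^4}\le\Delta_n
  \le\frac{36}{n^2}\,e^{-E_n}\le e^{-E_n}.\qedhere
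\]
\end{proof}

The lower bound on $t$ entered only through \eqref{eq:rm}. Any version of Theorem~\ref{thm:rm} with $t$ of order $\sqrt{\log d}$ therefore improves the upper bound to $\exp(-\Omega(n/\log n))$. See \cite{lrr} for recent work on reverse Minkowski inequalities, which we have not used.

\section{Equilateral polygons and width}

A code with a small sum can also be closed up by turning the edges while keeping their lengths.

\begin{proof}[Proof of Corollary~\ref{cor:eq}]
Choose $c$ with $\abs{S_c}=\beta_n$. The unit vectors $u_j=c_j(\xi^{j+1}-\xi^j)/(2\sigma)$ have a sum of modulus $\beta_n$. Let $p\in\C$ minimize $\sum_j\abs{u_j-p}$. The identity $\abs{u_j-p}^2=(1-\ip{u_j}p)^2+\ip{iu_j}p^2$ implies
\[
  \abs{u_j-p}\ge1-\ip{u_j}p+\frac{\ip{iu_j}p^2}{2(1+\abs p)} .
\]
Sum over $j$, use \eqref{eq:frame}, and compare with the value at the origin:
\[
  n\ge n-\beta_n\abs p+\frac{n\abs p^2}{4(1+\abs p)} .
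\]
Hence $\abs p\le5\beta_n/n$. In particular $p\ne u_j$ for all $j$, and stationarity says that the unit vectors $u_j'=(u_j-p)/\abs{u_j-p}$ sum to zero. They satisfy $\abs{u_j'-u_j}\le2\abs p\le10\beta_n/n$.

Put $e_j=2\sigma c_ju_j'$. Its direction differs from that of $\xi^{j+1}-\xi^j$ by less than $\theta/2$. So $Z=\sum_j[-e_j/2,e_j/2]$ is a convex $2n$-gon with consecutive edges $e_0,\ldots,e_{n-1}$, and $\sum_jc_je_j=0$. Lemma~\ref{lem:recon} gives an equilateral $n$-gon $P$ with $P-P=Z$ and perimeter $U_n$.

The support function of $Z$ differs from that of the regular polygon with vertices $\pm\xi^j$ by at most
\[
  \sigma\sum_j\abs{u_j'-u_j}\le\rho:=\frac{16\beta_n}n\le16e^{-E_n/2}.
\]
Thus $P$ has diameter at most $1+\rho$ and width at least $\cos(\theta/2)-\rho$. The polygon $P/(1+\rho)$ is small. Its perimeter is at least $U_n-\pi\rho$, and its width is at least $\cos(\theta/2)-2\rho$. This proves the first assertion.

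Now let $P$ be any small $n$-gon, of width $w$. Then $P-P$ has at most $2n$ sides and contains the disk of radius $w$, so its perimeter is at least $4nw\tan(\theta/2)$. Therefore
\[
  w\le\frac{U_n-\Delta_n}{2n\tan(\theta/2)}\le\cos\frac\theta2-\frac{\Delta_n}4 ,
\]
and Theorem~\ref{thm:rate} gives the second assertion.
\end{proof}

\section{Conclusion}

For every power of two beyond the range of \cite{guoluo}, a maximum-perimeter small polygon has a saturated difference body and is determined by its sign code. That code minimizes the explicit quantity $Q(c)$ up to a factor $1+127\beta_n$, and the deficit from Reinhardt's bound is $\exp(-n^{1+o(1)})$. Two questions remain open. One is whether distinct dihedral orbits can tie for the maximum. The other is the exact order of $\log(1/\Delta_n)$, which we have placed between constant multiples of $n/\log^2n$ and $n\log n$.

\begin{thebibliography}{99}

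\bibitem{alm}
N.~Alon, N.~Linial, and R.~Meshulam.
Additive bases of vector spaces over prime fields.
\emph{J. Combin. Theory Ser. A}, 57(2):203--210, 1991.

\bibitem{ahm}
C.~Audet, P.~Hansen, and F.~Messine.
The small octagon with longest perimeter.
\emph{J. Combin. Theory Ser. A}, 114(1):135--150, 2007.

\bibitem{bingane2022}
C.~Bingane.
Tight bounds on the maximal perimeter and the maximal width of convex small polygons.
\emph{J. Global Optim.}, 84(4):1033--1051, 2022.

\bibitem{bingane2023}
C.~Bingane.
Maximal perimeter and maximal width of a convex small polygon.
arXiv:2106.11831, version 2, 2023.

\bibitem{binganeaudet}
C.~Bingane and C.~Audet.
Tight bounds on the maximal perimeter of convex equilateral small polygons.
\emph{Arch. Math.}, 119(3):325--336, 2022.

\bibitem{cyclo}
\emph{Critical Gaussian moments of random cyclotomic module lattices}.
Preprint, arXiv:2612.11351, 2026.

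\bibitem{grayson}
D.~R. Grayson.
Reduction theory using semistability.
\emph{Comment. Math. Helv.}, 59:600--634, 1984.

\bibitem{guoluo}
J.~Guo and Y.~Luo.
Reinhardt's maximum-perimeter polygon problem for $n=16$, $32$, and $64$.
arXiv:2608.08001, 2026.

\bibitem{lrr}
B.~Letwin, V.~Reis, and T.~Rothvoss.
Strongly log-concave measures and lattices.
arXiv:2610.29238, 2026.

\bibitem{mossinghoff}
M.~J. Mossinghoff.
An isodiametric problem for equilateral polygons.
In \emph{Tapas in Experimental Mathematics}, Contemp. Math. 457, pages 237--252. Amer. Math. Soc., 2008.

\bibitem{mp}
B.~Mulansky and A.~Potschka.
A zonogon approach for computing small convex polygons of maximum perimeter.
\emph{Math. Program.}, 2025. doi:10.1007/s10107-025-02244-x.

\bibitem{rsd}
O.~Regev and N.~Stephens-Davidowitz.
A reverse Minkowski theorem.
\emph{Ann. of Math. (2)}, 199(1):1--49, 2024. arXiv:1611.05979.

\bibitem{reinhardt}
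K.~Reinhardt.
Extremale Polygone gegebenen Durchmessers.
\emph{Jahresber. Deutsch. Math.-Verein.}, 31:251--270, 1922.

\bibitem{stuhler}
U.~Stuhler.
Eine Bemerkung zur Reduktionstheorie quadratischer Formen.
\emph{Arch. Math.}, 27:604--610, 1976.

\bibitem{tamvakis}
N.~K. Tamvakis.
On the perimeter and the area of the convex polygon of a given diameter.
\emph{Bull. Greek Math. Soc.}, 28:115--132, 1987.

\bibitem{xue}
F.~Xue, Y.~Lian, J.~Wang, and Y.~Zhang.
A note on the maximal perimeter and maximal width of a convex small polygon.
arXiv:2108.13284, 2021.

\end{thebibliography}

\end{document}
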